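\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{theom}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}

\title[Modular transformation of $\mathcal{N}=2$ characters]
{Modular transformation of $\mathcal{N}=2$ superconformal characters by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of R.~Sato's modular transformation formula for the atypical characters of the simple $\mathcal{N}=2$ vertex operator superalgebra of central charge $3\left(1-\frac{2p'}{p}\right)$. It covers all coprime integers $p\geq2$, $p'\geq1$ and all four sectors at once. The proof consists of a Poisson summation followed by a shift of contours, and it uses no result on Appell--Lerch sums. In addition, we correct two signs in the original statement.
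\end{abstract}

\section{Introduction}

By a theorem of Y.~Zhu \cite{Zhu96}, the characters of a rational, $C_{2}$-cofinite vertex operator algebra span a finite-dimensional representation of ${\sf SL}(2,\Z)$. See \cite{DZ05} for vertex operator superalgebras (VOSAs). This theory does not apply to the simple $\mathcal{N}=2$ VOSA of central charge
$$c=3\left(1-\frac{2p'}{p}\right),\qquad p\geq2,\quad p'\geq1,\quad \gcd(p,p')=1,$$
unless $p'=1$. In \cite{Sat17}, R.~Sato showed that a form of modular invariance nevertheless survives. It involves two families of functions:
\begin{enumerate}
\item[(A)] the \emph{atypical} characters $\mathbf{A}$, among which a finite set $\mathscr{S}_{p,p'}$ of labels is distinguished,
\item[(T)] the \emph{typical} characters $\mathbf{T}$, labelled by a finite set $K_{p,p'}$ and a continuous parameter.
\end{enumerate}
His main result \cite[Theorem 4.12]{Sat17} expresses the $S$-transform of every atypical character in the form
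$$\sum_{\mathscr{S}_{p,p'}}S^{aa}\,\mathbf{A}+\sum_{K_{p,p'}}\int_{\R}\dd x\,S^{at}\,\mathbf{T}$$
with explicit coefficients $S^{aa}$ and $S^{at}$.

In this paper, we derive that formula (Theorem \ref{main}) directly from the series defining $\mathbf{A}$. There are three steps.
\begin{enumerate}
\item Poisson summation turns the $S$-transform into a sum of integrals of a single Gaussian, divided by $1+e^{2\pi i(\lambda-\nu)}$, over the lines $\operatorname{Re}\lambda=\nu$.
\item We move all these lines to the imaginary axis. The residues form geometric series, whose sums are atypical characters. The set $\mathscr{S}_{p,p'}$ appears as the list of their first terms.
\item What remains is the integral of typical characters.
\end{enumerate}
Besides Poisson summation and basic complex analysis, we use only the classical transformation laws of $\eta$ and of the Jacobi theta functions.

Two signs in the statement of \cite[Theorem 4.12]{Sat17} are incorrect: the overall sign of $S^{at}$, and the sign of the $T$-transformation in the Neveu--Schwarz sector for odd $p'$. We prove the theorem with these signs corrected and with no other change. Appendix \ref{comparison} confirms both corrections independently of our proof. All references to \cite{Sat17} are to the arXiv version of June 2017.

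We close the introduction with some remarks on earlier work.
\begin{itemize}
\item For $p'=1$ there is no integral term. The formula is then that of F.~Ravanini and S.-K.~Yang \cite{RY87}, proved by V.G.~Kac and M.~Wakimoto in \cite{KW94}.
\item The proof in \cite[Appendix C]{Sat17} starts from the $S$-transformation of Appell--Lerch sums of level $2p'$, quoted from \cite{AC14} (see also \cite{Zwe02}). That law replaces the modulus $p\tau$ by $\tau/p$. To return to characters, both sides are decomposed into sums of level $1$ and matched, and $2p'$ products of theta functions and Mordell integrals are recombined. The earlier approach of A.M.~Semikhatov, A.~Taormina, and I.Yu.~Tipunin \cite{STT05} (see also \cite{Gho03}) likewise needs a transformation law for higher-level Appell functions and a separate identity that rescales the modulus. None of these ingredients occurs below.
\item The idea that discrete characters arise as residues when Gaussian contours are shifted is not ours. It goes back to K.~Miki \cite{Mik90}. It was applied to extended $\mathcal{N}=2$ characters with $c>3$ by T.~Eguchi and Y.~Sugawara \cite{ES04} and by D.~Isra\"el, A.~Pakman, and J.~Troost \cite{IPT04}. Lemma \ref{fourier} is a form of the finite Fourier transform behind the $S$-matrices of the Virasoro minimal series and of admissible $\widehat{\mathfrak{sl}}_{2}$-modules \cite{KW88}. Our contribution is to combine the two on the atypical character itself, so that the modulus is never rescaled and one lemma identifies both the discrete and the continuous part.
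\end{itemize}

\section{Preliminaries}

\subsection{Notation}

We put $\e(x):=e^{2\pi ix}$ and $a:=p'/p$, so that $c=3(1-2a)$. For $(\tau,u,t)\in\mathbb{H}\times\C\times\C$, the symbols $q^{x}$, $z^{x}$, $w^{x}$ mean $\e(x\tau)$, $\e(xu)$, $\e(xt)$. The $S$-transform of a function $f$ is
$$\widetilde{f}(\tau,u,t):=f\left(-\frac{1}{\tau},\frac{u}{\tau},t-\frac{u^{2}}{6\tau}\right).$$
The sectors are labelled by $\ep,\ep'\in\{0,1\}$, and $\ep''\in\{0,1\}$ is defined by $\ep''\equiv\ep'+1-\ep\pmod 2$. We set
$$\eta:=q^{\frac{1}{24}}\prod_{n>0}(1-q^{n}),\qquad
\vartheta_{\ep,\ep'}:=\sum_{n\in\Z}(-1)^{\ep'n}q^{\frac12(n+\frac{\ep}{2})^{2}}z^{n+\frac{\ep}{2}},$$
$$P^{\ep,\ep'}:=(-1)^{\ep\ep'}w^{c}\,\frac{\vartheta_{\ep,\ep'}}{\eta^{3}},\qquad
E(y):=q^{-ay^{2}}z^{2ay}.$$
The classical laws $\widetilde{\eta}=\sqrt{-i\tau}\,\eta$ and
$\widetilde{\vartheta}_{\ep,\ep'}=i^{-\ep\ep'}\sqrt{-i\tau}\,\e(u^{2}/2\tau)\,\vartheta_{\ep',\ep}$
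(see e.g.\ \cite[Chapter I]{Mum83}) and the defining series give
\begin{equation}\label{P}
\widetilde{P}^{\ep,\ep'}=\frac{i^{1-\ep\ep'}}{\tau}\,\e\Bigl(\frac{au^{2}}{\tau}\Bigr)P^{\ep',\ep},
\qquad
P^{\ep,\ep'}\big|_{\tau\mapsto\tau+1}=\e\Bigl(-\frac{1-\ep}{8}\Bigr)P^{\ep,\ep''}.
\end{equation}

\subsection{Sign functions}

Let $\Lambda:=\frac{1}{2p'}\Z$. For $r,s\in\Z$, we define two elements of $\Lambda$ by
$$\mu_{r,s}:=\frac{r}{2}-\frac{s}{2a},\qquad \lambda_{r,s}:=\mu_{r,s}-\frac12.$$
We use the index sets
\begin{align*}
I_{p,p'}&:=\{(r,s)\in\Z^{2}\mid 1\leq r\leq p-1,\ 0\leq s\leq p'-1\},\\
K_{p,p'}&:=\{(r,s)\in I_{p,p'}\mid s\geq1,\ rp'+sp\leq pp'\}.
\end{align*}
For $(r,s)\in I_{p,p'}$, let $\sigma_{r,s}\colon\Lambda\to\{0,\pm1\}$ be equal to $1$ on $\mu_{r,s}+p\Z$, to $-1$ on $\mu_{-r,s}+p\Z$, and to $0$ elsewhere. On its support we have
\begin{equation}\label{support}
\nu\in\mu_{r,s}+\Z,\qquad a\nu^{2}\in a\mu_{r,s}^{2}+\Z.
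\end{equation}
We put
$$\Theta_{r,s}(\tau):=\sum_{\nu\in\Lambda}\sigma_{r,s}(\nu)\,q^{a\nu^{2}}.$$
For $(r,s)\in K_{p,p'}$, this is $\eta$ times the Virasoro minimal character $\chi_{r,s}$.

\begin{lem}\label{fourier}
Fix $(r,s)\in I_{p,p'}$ and set $C(\nu):=\sin(2\pi ar\nu)\,\e(s\nu)$.
\begin{enumerate}
\item For every Schwartz function $g$ on $\R$, we have
$$\sum_{\nu\in\Lambda}\sigma_{r,s}(\nu)g(\nu)
=\frac{2}{ip}\sum_{\nu\in\Lambda}C(\nu)\int_{\R}g(\xi)\,\e(2a\nu\xi)\,\dd\xi.$$
\item On $\Lambda$ we have $C=\sum_{(r',s')\in I_{p,p'}}C(\mu_{r',s'})\,\sigma_{r',s'}$, and
\begin{equation}\label{Cvalue}
C(\mu_{r',s'})=(-1)^{rs'+r's}\sin(\pi arr')\,e^{-\pi iss'/a}.
\end{equation}
\item If $f\colon\Lambda\to\C$ has period $1$, then, with $\mu':=\mu_{r',s'}$,
$$\sum_{\nu\in\Lambda}C(\nu)f(\nu)q^{a\nu^{2}}
=\sum_{(r',s')\in K_{p,p'}}\bigl(C(\mu')f(\mu')+C(-\mu')f(-\mu')\bigr)\Theta_{r',s'}.$$
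\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $2a\Lambda=\frac1p\Z$, Poisson summation reads
$$\sum_{n\in\Z}g(\mu+pn)=\frac1p\sum_{\nu\in\Lambda}\e(-2a\nu\mu)\int_{\R}g(\xi)\,\e(2a\nu\xi)\,\dd\xi.$$
Take $\mu=\mu_{\pm r,s}$ and subtract, using $\e(-2a\nu\mu_{\pm r,s})=\e(\mp ar\nu)\,\e(s\nu)$.

(2) The function $C$ has period $p$. As $p$ and $p'$ are coprime, the numbers $\mu_{r',s'}=(r'p'-s'p)/2p'$ with $-p<r'\leq p$ and $0\leq s'<p'$ represent each class of $\Lambda/p\Z$ once. Substitution gives \eqref{Cvalue} for all of them. This expression is odd in $r'$ and vanishes for $r'=0,p$, which proves the claim.

(3) By (2) and \eqref{support}, the left-hand side is $\sum_{(r',s')\in I_{p,p'}}C(\mu')f(\mu')\Theta_{r',s'}$. We have $\Theta_{r',0}=0$ because $\sigma_{r',0}$ is odd. On the pairs with $s'\geq1$, the involution $(r',s')\mapsto(p-r',p'-s')$ sends $\mu'$ to $-\mu'$ and $\sigma_{r',s'}(\nu)$ to $\sigma_{r',s'}(-\nu)$, so it preserves $\Theta_{r',s'}$. Coprimality gives $r'p'+s'p\neq pp'$, so each orbit has two elements, exactly one of which lies in $K_{p,p'}$.
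\end{proof}

\section{Typical modular transformation law}

In this section, we define the typical characters and recover their transformation law \cite[Theorem 3.7]{Sat17} from Lemma \ref{fourier}. The proof of the main theorem uses only the definition.

\begin{dfn}\label{defT}
For $(r,s)\in K_{p,p'}$ and $x\in\C$, the \emph{typical character function} is
$$\mathbf{T}^{\ep,\ep'}_{r,s;x}:=P^{\ep,\ep'}\,E\Bigl(ix+\frac{\ep}{2}\Bigr)\,\Theta_{r,s}.$$
\end{dfn}

\begin{theom}\label{typical}
Put $j:=ix+\frac{\ep}{2}$ and
$$S_{(r,s),(r',s')}:=-\sqrt{\frac{8}{pp'}}\,(-1)^{rs'+r's}\sin(\pi arr')\sin\Bigl(\frac{\pi ss'}{a}\Bigr).$$
Then we have
\begin{gather*}
\widetilde{\mathbf{T}}^{\ep,\ep'}_{r,s;x}
=i^{-\ep\ep'}\sqrt{2a}\sum_{(r',s')\in K_{p,p'}}S_{(r,s),(r',s')}
\int_{\R}\dd x'\,\e\Bigl(2aj\bigl(ix'+\tfrac{\ep'}{2}\bigr)\Bigr)\mathbf{T}^{\ep',\ep}_{r',s';x'},\\
\mathbf{T}^{\ep,\ep'}_{r,s;x}(\tau+1,u,t)
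=\e\Bigl(a\mu_{r,s}^{2}-aj^{2}-\frac{1-\ep}{8}\Bigr)\mathbf{T}^{\ep,\ep''}_{r,s;x}(\tau,u,t).
\end{gather*}
\end{theom}

\begin{proof}
Lemma \ref{fourier} (1) with $g(\xi)=\e(-a\xi^{2}/\tau)$, followed by (3) with $f=1$, gives
$\widetilde{\Theta}_{r,s}=\sqrt{-i\tau}\sum_{K_{p,p'}}S_{(r,s),(r',s')}\Theta_{r',s'}$.
The Gaussian integral gives
$$\widetilde{E}(j)=\sqrt{-2ia\tau}\;\e\Bigl(-\frac{au^{2}}{\tau}\Bigr)\int_{\R}\e(2ajy)E(y)\,\dd x',\qquad y=ix'+\frac{\ep'}{2}.$$
Multiplying these by \eqref{P}, we get the first formula. The second follows from \eqref{P} and \eqref{support}.
\end{proof}

\section{Atypical modular transformation law}

In this section, we state the main theorem. The proof occupies Appendix \ref{proof}.

\subsection{Atypical characters and discrete spectra}

\begin{dfn}\label{defA}
For $(r,s)\in I_{p,p'}$ and $\theta\in\Z$, the \emph{atypical character function} is
$$\mathbf{A}^{\ep,\ep'}_{r,s;\theta}:=P^{\ep,\ep'}\,E(j)\sum_{\nu\in\Lambda}
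\frac{\sigma_{r,s}(\nu)\,q^{a\nu^{2}}}{1+(-1)^{\ep'}zq^{\nu-j}},
\qquad j:=\lambda_{r,s}-\theta+\frac{\ep}{2}.$$
The set of \emph{discrete spectra} is the finite set
$$\mathscr{S}_{p,p'}:=\bigl\{(r,s;\theta)\in I_{p,p'}\times\Z\,\big|\,0\leq 2a(\lambda_{r,s}-\theta)<1\bigr\}.$$
\end{dfn}

By \eqref{support}, only exponents $\nu-j\in\frac{1-\ep}{2}+\Z$ occur. The zeros of the denominators are therefore simple zeros at which $\vartheta_{\ep,\ep'}$ vanishes, and $\mathbf{A}^{\ep,\ep'}_{r,s;\theta}$ is holomorphic on $\mathbb{H}\times\C\times\C$.

\begin{rem}
Definitions \ref{defT} and \ref{defA} are \cite[Definitions 3.4, 4.5, and 4.9]{Sat17} in shorter notation. Indeed, for $\nu=\mu_{\pm r,s}+pn$ we have $a\nu^{2}=pp'\bigl(n+\frac{\pm rp'-sp}{2pp'}\bigr)^{2}$, and $\nu-j-\theta-\frac{1-\ep}{2}$ equals $pn$ or $pn-r$, respectively. The equation \cite[(4.1)]{Sat17} defining the discrete spectra says that $2p'(\lambda_{r,s}-\theta)\in\{0,\ldots,p-1\}$. The interpretation of these functions as characters of modules is not needed in the proofs.
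\end{rem}

\subsection{Modular transformation of atypical characters}

We set
$$S^{aa,(\ep,\ep')}_{(r,s;\theta),(r',s';\theta')}
:=i^{-\ep\ep'}(-1)^{(1-\ep')s+(1-\ep)s'}\frac{2}{p}\sin(\pi arr')\,
e^{\pi ia(r-2\theta-1+\ep)(r'-2\theta'-1+\ep')}$$
and, for $(r',s')\in K_{p,p'}$ and $x\in\R$,
\begin{align*}
S^{at,(\ep,\ep')}_{(r,s;\theta),(r',s';x)}
:=&-i^{-\ep\ep'}(-1)^{r's+rs'}\frac{2}{p}\sin(\pi arr')\\
&\times\frac{\sin\bigl(\frac{\pi ss'}{a}\bigr)e^{2\pi x}+\sin\bigl(2\pi\lambda_{r',(1+s)s'}\bigr)}
{\cosh(2\pi x)-\cos(2\pi\lambda_{r',s'})}\,
e^{-4\pi a(\lambda_{r,s}-\theta+\frac{\ep}{2})(x-\frac{i\ep'}{2})}.
\end{align*}
The denominator is positive, since
\begin{equation}\label{nonint}
2\mu_{r',s'}=r'-\frac{s'p}{p'}\notin\Z\qquad\text{for }(r',s')\in K_{p,p'}.
\end{equation}

\begin{theom}\label{main}
Let $(r,s)\in I_{p,p'}$, $\theta\in\Z$, and $\kappa:=\theta+\frac{1-\ep}{2}$. On $\mathbb{H}\times\C\times\C$ we have
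\begin{equation}\label{S}
\begin{split}
\widetilde{\mathbf{A}}^{\ep,\ep'}_{r,s;\theta}
=&\sum_{(r',s';\theta')\in\mathscr{S}_{p,p'}}
S^{aa,(\ep,\ep')}_{(r,s;\theta),(r',s';\theta')}\mathbf{A}^{\ep',\ep}_{r',s';\theta'}\\
&+\sum_{(r',s')\in K_{p,p'}}\int_{\R}\dd x\,
S^{at,(\ep,\ep')}_{(r,s;\theta),(r',s';x)}\mathbf{T}^{\ep',\ep}_{r',s';x}
\end{split}
\end{equation}
and
\begin{equation}\label{T}
\mathbf{A}^{\ep,\ep'}_{r,s;\theta}(\tau+1,u,t)
=\e\Bigl((ar-s)\kappa-a\kappa^{2}-\frac{1-\ep}{8}\Bigr)\mathbf{A}^{\ep,\ep''}_{r,s;\theta}(\tau,u,t).
\end{equation}
\end{theom}

\begin{ex}
For $(p,p')=(3,2)$, the vacuum character in the Neveu--Schwarz sector satisfies
\begin{equation}\label{example}
\widetilde{\mathbf{A}}^{0,0}_{1,0;0}
=\frac{1}{\sqrt3}\Bigl(\mathbf{A}^{0,0}_{1,0;0}-\mathbf{A}^{0,0}_{1,1;-1}-\mathbf{A}^{0,0}_{2,0;0}\Bigr)
+\frac{1}{\sqrt3}\int_{\R}\frac{\mathbf{T}^{0,0}_{1,1;x}}{\cosh(2\pi x)}\,\dd x.
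\end{equation}
\end{ex}

\appendix

\section{Proof of the atypical modular transformation law}\label{proof}

Let $j=\mu_{r,s}-\kappa$ be as in Definition \ref{defA} and $C$ as in Lemma \ref{fourier}.

We first dispose of \eqref{T}. By \eqref{support}, the shift $\tau\mapsto\tau+1$ multiplies each numerator $E(j)q^{a\nu^{2}}$ by $\e(a\mu_{r,s}^{2}-aj^{2})=\e\bigl((ar-s)\kappa-a\kappa^{2}\bigr)$. It also turns $\ep'$ into $\ep''$ in each denominator. Together with \eqref{P}, this is \eqref{T}.

Both sides of \eqref{S} are holomorphic, as the factor $q^{ax^{2}}$ makes the integrals converge locally uniformly. By the identity theorem, applied first in $u$ and then in $\tau$, we may assume that
\begin{equation}\label{slice}
\tau\in i\R_{>0},\qquad u\in\frac{\ep'}{2}\tau+\R.
\end{equation}
We consider the entire function
$$\phi(\lambda):=\e(2ajy)E(y),\qquad y:=\lambda+\frac{\ep'}{2}.$$
It has Gaussian decay in every vertical strip. Vertical lines are oriented upwards.

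\subsection{Expression in terms of contour integrals}

\begin{prp}\label{split}
We have $\widetilde{\mathbf{A}}^{\ep,\ep'}_{r,s;\theta}=\frac{2}{p}\,i^{-\ep\ep'}P^{\ep',\ep}\,(D+M)$, where
\begin{align*}
D&:=\Biggl(\sum_{n>0,\ \lambda\geq0}-\sum_{n<0,\ \lambda<0}\Biggr)C(\lambda+n)\,q^{a(\lambda+n)^{2}}\phi(\lambda)
\qquad\Bigl(n\in\tfrac12+\Z,\ \lambda\in\Lambda\Bigr),\\
M&:=-\int_{-\frac{1}{4p'}+i\R}\phi(\lambda)\sum_{\nu\in\Lambda}\frac{C(\nu)\,q^{a\nu^{2}}}{1+\e(\lambda-\nu)}\,\dd\lambda.
\end{align*}
\end{prp}

\begin{proof}
By definition, $\widetilde{\mathbf{A}}^{\ep,\ep'}_{r,s;\theta}=\widetilde{P}^{\ep,\ep'}\sum_{\nu}\sigma_{r,s}(\nu)g(\nu)$ with
$$g(\xi):=\frac{\e\bigl(a(j^{2}+2ju-\xi^{2})/\tau\bigr)}{1+(-1)^{\ep'}\e\bigl((j+u-\xi)/\tau\bigr)}.$$
By \eqref{slice}, the numerator is a Gaussian and the denominator is $1+e^{\alpha+\beta\xi}$ with $\alpha,\beta\in\R$. Hence $g$ is a Schwartz function and Lemma \ref{fourier} (1) applies. In the integral indexed by $\nu$, we substitute $\xi=j+u+\tau(\nu-y)$ with $y=\lambda+\frac{\ep'}{2}$. Then $\lambda$ runs over $\nu+i\R$, we have $\dd\xi=-\tau\,\dd\lambda$, and
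$$\frac{a(j^{2}+2ju-\xi^{2})}{\tau}+2a\nu\xi=-\frac{au^{2}}{\tau}+2a(j+u)y+a\tau(\nu^{2}-y^{2}).$$
Therefore
$$\int_{\R}g(\xi)\,\e(2a\nu\xi)\,\dd\xi
=-\tau\,\e\Bigl(-\frac{au^{2}}{\tau}\Bigr)q^{a\nu^{2}}\int_{\nu+i\R}\frac{\phi(\lambda)\,\dd\lambda}{1+\e(\lambda-\nu)},$$
and \eqref{P} yields
\begin{equation}\label{lines}
\widetilde{\mathbf{A}}^{\ep,\ep'}_{r,s;\theta}
=-\frac{2}{p}\,i^{-\ep\ep'}P^{\ep',\ep}\sum_{\nu\in\Lambda}C(\nu)\,q^{a\nu^{2}}
\int_{\nu+i\R}\frac{\phi(\lambda)\,\dd\lambda}{1+\e(\lambda-\nu)}.
\end{equation}

The integrand has simple poles at $\lambda=\nu-n\in\Lambda$ for $n\in\frac12+\Z$, with residues $-\phi(\lambda)/2\pi i$. Move the contour to $-\frac{1}{4p'}+i\R$, which avoids $\Lambda$. The original integral equals the new one, minus $\phi(\lambda)$ for each pole with $0\leq\lambda<\nu$, plus $\phi(\lambda)$ for each pole with $\nu<\lambda<0$. In \eqref{lines}, these terms give $D$ and the new integrals give $M$.

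The rearrangement is justified by absolute convergence. For real $\lambda$, \eqref{slice} gives $|\phi(\lambda)|\leq|q|^{-a\lambda^{2}}$, so the terms of $D$ are bounded by $|q|^{a(n^{2}+2n\lambda)}\leq|q|^{a(n^{2}+|\lambda|)}$. In $M$, the number $\e(\lambda-\nu)$ lies on one of finitely many rays from $0$, none of which is the negative axis. Hence the denominators are bounded away from $0$.
\end{proof}

\subsection{Computation of the discrete part}

\begin{prp}\label{discrete}
The function $\frac2p\,i^{-\ep\ep'}P^{\ep',\ep}D$ is the first sum in \eqref{S}.
\end{prp}

\begin{proof}
Fix $n$ and replace $\lambda$ by $\lambda+\frac{1}{2a}$, which again lies in $\Lambda$. The three factors
$$C(\lambda+n),\qquad\e(2ajy),\qquad q^{a(\lambda+n)^{2}}E(y)$$
of the summand of $D$ are multiplied by $(-1)^{r}\e(\frac{s}{2a})$, $\e(j)$, and $zq^{n-\ep'/2}$, respectively. Since $j+\frac{s}{2a}=\frac{r-1+\ep}{2}-\theta$, the total ratio is
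$$X:=-(-1)^{\ep}zq^{n-\frac{\ep'}{2}},\qquad |X|=|q|^{n}.$$
Both $\sum_{m\geq0}X^{m}$ for $n>0$ and $-\sum_{m<0}X^{m}$ for $n<0$ equal $(1-X)^{-1}$. Writing $\nu=\lambda+n$, we obtain
$$D=\sum_{\substack{\lambda\in\Lambda\\ 0\leq2a\lambda<1}}\e(2ajy)\,E(y)
\sum_{\nu\in\lambda+\frac12+\Z}\frac{C(\nu)\,q^{a\nu^{2}}}{1+(-1)^{\ep}zq^{\nu-y}}.$$

Now expand $C$ by Lemma \ref{fourier} (2). By \eqref{support}, the support of $\sigma_{r',s'}$ lies in $\lambda+\frac12+\Z$ if $\lambda=\lambda_{r',s'}-\theta'$ for some $\theta'\in\Z$, and is disjoint from it otherwise. The condition $0\leq2a\lambda<1$ then says exactly that $(r',s';\theta')\in\mathscr{S}_{p,p'}$. So Definition \ref{defA} gives
$$P^{\ep',\ep}D=\sum_{(r',s';\theta')\in\mathscr{S}_{p,p'}}C(\mu_{r',s'})\,\e(2ajj')\,\mathbf{A}^{\ep',\ep}_{r',s';\theta'},
\qquad j':=\lambda_{r',s'}-\theta'+\frac{\ep'}{2}.$$
Put $R:=r-2\theta-1+\ep$ and $R':=r'-2\theta'-1+\ep'$. Then $2j=R-\frac{s}{a}$ and $2j'=R'-\frac{s'}{a}$, whence
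$$\e(2ajj')=(-1)^{Rs'+R's}\,e^{\pi iaRR'}\,e^{\pi iss'/a}.$$
The product of this with \eqref{Cvalue} and $\frac2p\,i^{-\ep\ep'}$ is $S^{aa,(\ep,\ep')}_{(r,s;\theta),(r',s';\theta')}$.
\end{proof}

\subsection{Computation of the continuous part}

\begin{prp}\label{continuous}
The function $\frac2p\,i^{-\ep\ep'}P^{\ep',\ep}M$ is the second sum in \eqref{S}.
\end{prp}

\begin{proof}
Lemma \ref{fourier} (3) with $f(\nu)=(1+\e(\lambda-\nu))^{-1}$ shows that the sum over $\nu$ in $M$ equals
$$\sum_{(r',s')\in K_{p,p'}}\sin(2\pi ar\mu')
\left(\frac{\e(s\mu')}{1+\e(\lambda-\mu')}-\frac{\e(-s\mu')}{1+\e(\lambda+\mu')}\right)\Theta_{r',s'}.$$
By \eqref{nonint}, its poles lie in $\Lambda\setminus\{0\}$, so we may move the contour to $\lambda=ix$, $x\in\R$. There the expression in parentheses is $i$ times
$$k(x):=\frac{e^{2\pi x}\sin(2\pi s\mu')+\sin\bigl(2\pi(s+1)\mu'\bigr)}{\cosh(2\pi x)+\cos(2\pi\mu')}.$$
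Since $\dd\lambda=i\,\dd x$, Definition \ref{defT} gives
$$P^{\ep',\ep}M=\sum_{(r',s')\in K_{p,p'}}\sin(2\pi ar\mu')\int_{\R}\dd x\,k(x)\,
e^{-4\pi aj(x-\frac{i\ep'}{2})}\,\mathbf{T}^{\ep',\ep}_{r',s';x}.$$
Finally, $\mu'=\frac{r'}{2}-\frac{s'}{2a}$ implies
\begin{gather*}
\sin(2\pi ar\mu')=(-1)^{rs'}\sin(\pi arr'),\qquad
\cos(2\pi\mu')=-\cos(2\pi\lambda_{r',s'}),\\
\sin(2\pi s\mu')=-(-1)^{r's}\sin\Bigl(\frac{\pi ss'}{a}\Bigr),\\
\sin\bigl(2\pi(s+1)\mu'\bigr)=-(-1)^{r's}\sin\bigl(2\pi\lambda_{r',(1+s)s'}\bigr).
\end{gather*}
After multiplication by $\frac2p\,i^{-\ep\ep'}$, the coefficient of $\mathbf{T}^{\ep',\ep}_{r',s';x}$ is thus $S^{at,(\ep,\ep')}_{(r,s;\theta),(r',s';x)}$.
\end{proof}

Propositions \ref{split}, \ref{discrete}, and \ref{continuous} prove \eqref{S}, and hence Theorem \ref{main}.

\section{Comparison with the statement of Sato}\label{comparison}

Theorem \ref{main} differs from \cite[Theorem 4.12]{Sat17} in two places. We check each without using Appendix \ref{proof}, by recalling that $\mathbf{A}^{0,0}_{1,0;0}$ is the vacuum character.

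\subsection{The sign of $S^{at}$}

The kernel printed in \cite[\S4.4]{Sat17} is the negative of ours. Accordingly, \cite[Example 4.13]{Sat17} has a minus sign before the integral in \eqref{example}. Take $u=t=0$ and let $\tau\to i\infty$ along the imaginary axis. The left-hand side of \eqref{example} is positive, being the value of a convergent series with non-negative coefficients. The three atypical terms on the right tend to $0$, since their leading powers are $q^{1/24}$, $q^{3/8}$, and $q^{3/8}$. The integral is positive and grows like $|\tau|^{-1/2}q^{-1/12}$. It must therefore enter with a plus sign.

\subsection{The phase of the $T$-transformation}

The phase printed in \cite[Theorem 4.12]{Sat17} has $ar-s-p'$ in place of $ar-s$ in \eqref{T}. This multiplies the right-hand side by $(-1)^{(1-\ep)p'}$. For the vacuum module in the Neveu--Schwarz sector, the phase has to be $\e(-c/24)$. Formula \eqref{T} with $(r,s;\theta)=(1,0;0)$ and $\ep=0$ gives $\e\bigl(\frac{a}{4}-\frac18\bigr)=\e(-c/24)$, so the extra sign cannot be present.

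\end{document}
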